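# Infinitely many universal four-body states in heavy-light mixtures with a spin-dependent resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three spin-polarized heavy fermions and one light particle with positive $s$-wave scattering length form a universal tetramer when the mass ratio $\kappa$ exceeds 8.862. We show that this restriction disappears if the particles carry internal states and the resonance is spin dependent. For every $\kappa$ there is a resonance that supports infinitely many tetramers and no trimer. The zero-range Hamiltonian is bounded below for any number of fermions, and the scattering length is its only length. In an SU(3)-symmetric mixture, whose polarized sector is the usual heavy-light system, the infinite series occurs at a mass ratio below $3/2$. All results are derived analytically.

---

A bound state that is much larger than the range of the forces holding it together can be insensitive to their details. In the strongest form of this universality, a single two-body length, the $s$-wave scattering length $a_s$, sets the scale of the state. The basic example is the dimer with energy $E_2=-\hbar^2/(2\mu a_s^2)$, where $\mu$ is the reduced mass. Efimov states are universal in a weaker sense. They come in infinite series, but the zero-range theory that describes them collapses and needs an additional few-body parameter [1].

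Few larger clusters are known to be universal in the strong sense. For polarized fermions of mass $M$ and one particle of mass $m$, a trimer appears at $\kappa=M/m=8.173$ [2]. Blume predicted a tetramer with $L^\Pi=1^+$ for $\kappa\gtrsim9.5$ [3]. Bazak and Petrov refined its threshold to $8.862(1)$ and found a pentamer above $9.672(6)$ [4]. These numerical studies yield one tetramer level, which appears after the trimer. It ceases to be universal at the four-body Efimov threshold $\kappa=13.384$ [5].

This Letter shows that three identical fermions and a fourth particle in three-dimensional free space can have *infinitely many* bound states that are universal in the strong sense, at any mass ratio. The new ingredient is a spin-dependent resonance. The threshold of the fully polarized system is not changed.

Two known ideas enter. First, spin recoupling can weaken the exchange interaction enough to remove the Efimov effect [6]. This happens for the $X(3872)$ [7], whose scattering lengths with $D$ and $D^*$ mesons are nevertheless large [8]. Second, an atom-dimer resonance should generate a series of dimer-atom-atom states [1]. Such states have been studied for bosons at the point where an Efimov trimer meets the dimer threshold [9,10], and there they depend on the three-body parameter. We prove, in the full four-body problem, that the series exists in a theory that needs no such parameter for any particle number.

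We consider $n-1$ identical fermions and one distinguishable particle, described by

$$
H=-\sum_{j=1}^{n-1}\frac{\hbar^2\nabla_j^2}{2M}-\frac{\hbar^2\nabla_n^2}{2m}
+\frac{2\pi\hbar^2a_s}{\mu}\sum_{j=1}^{n-1}\mathcal P_{jn}\,\delta(\mathbf r_{jn})\frac{\partial}{\partial r_{jn}}r_{jn}.
\tag{1}
$$

Here $a_s>0$, all internal states are degenerate, and $\mathcal P$ projects onto the resonant internal states of a heavy-light pair. We treat two choices of $\mathcal P$.

In *model A*, each species has three internal states and $\mathcal P$ projects onto the symmetric pair states. If all particles occupy the same internal state, Eq. (1) is the zero-range limit of the Hamiltonian of Ref. [3]. For this model we set $\lambda=1/2$.

In *model B*, the fermions have states $|\alpha,\nu\rangle$ with $\alpha=1,2,3$ and $\nu=1,\dots,d$, and the other particle has states $|\nu\rangle$. The three resonant pair states are

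$$
|d_\alpha\rangle=\sum_\nu\sqrt{\lambda_\nu}\,|\alpha,\nu\rangle|\nu\rangle,\qquad \sum_\nu\lambda_\nu=1 .
\tag{2}
$$

We let $\lambda=\lambda_1$ be the largest weight. It is a dimensionless property of the dimer, and any value in $(0,1)$ is possible if $d>1/\lambda$.

We measure energies in units of $|E_2|$. Our result is that there is a continuous, strictly decreasing function $\lambda_c(\kappa)\in(0,5/6]$, equal to $1/2$ at a mass ratio $\kappa_*\in(0,3/2)$, such that the following holds in both models whenever $\lambda\le\lambda_c(\kappa)$.

*(i)* For every $n$, Eq. (1) defines a self-adjoint Hamiltonian that contains no few-body parameter and is bounded below uniformly in $n$.

*(ii)* No trimer lies below the dimer energy, and the four-body spectrum below the dimer energy is discrete.

*(iii)* For $\lambda=\lambda_c(\kappa)$ there are infinitely many tetramers with orbital symmetry $0^+$. The number $\mathcal N(z)$ of them below the energy $-1-z$ obeys

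$$
\liminf_{z\to0^+}\frac{\mathcal N(z)}{|\ln z|}\ge\frac{s_0}{2\pi},
\tag{3}
$$

where $s_0$ is the positive root of

$$
\frac{\sinh(s_0\phi)}{s_0\cosh(\pi s_0/2)}=\sin\phi\cos\phi,\qquad \phi=\arcsin\frac{\kappa}{1+2\kappa}.
\tag{4}
$$

*(iv)* For every $J$, at least $J$ tetramers exist throughout an interval of $\kappa$ just below $\kappa_*$ (model A), or of $\lambda$ just below $\lambda_c$ (model B).

To derive these statements we use the Skorniakov–Ter-Martirosian formulation [4,11,12]. We define

$$
b=\frac{\kappa}{1+\kappa},\qquad \delta=1-b^2,\qquad c=\frac{b}{1+b}=\sin\phi,
$$

and scale momenta so that a fermion has kinetic energy $k^2$. The letter $C$ denotes positive constants that may depend on $\kappa$.

In the center-of-mass frame, let $\xi(\mathbf k_1,\dots,\mathbf k_{n-2})$ be the amplitude for one pair at contact and $n-2$ spectators. It carries the internal states of the pair and the spectators, and it is antisymmetric in the spectators. At energy $-\epsilon$ the contact condition reads $T(\epsilon)\xi=\xi$, with

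$$
T=\Omega+\sum_jS_jX_j,\qquad \Omega=\Big(\epsilon+\sum_ik_i^2+bK^2\Big)^{1/2},
\tag{5}
$$

$$
X_j\xi=\frac{(1+\kappa)^{3/2}}{2\pi^2}\int\frac{d^3k'\;\xi(\mathbf k_j\to\mathbf k')}{\epsilon+\sum_ik_i^2+k'^2+\kappa(\mathbf K+\mathbf k')^2},
\tag{6}
$$

and $\mathbf K=\sum_i\mathbf k_i$. For $S_j=1$ this is the polarized equation of Ref. [4]. With internal states, antisymmetrization also applies the swap $P_j$ of the internal states of the paired fermion and spectator $j$. The contact condition is imposed only in the range of $\mathcal P$, so $S_j=\mathcal PP_j\mathcal P$.

As usual, $H$ is defined by its quadratic form [11,12]. Let $H_0$ be the kinetic energy. We write $\Psi=\Phi+G\xi$, where $\Phi$ has finite kinetic energy and $G\xi$ is the antisymmetrized function $(H_0+\epsilon)^{-1}\xi$, with $\langle\xi|\Omega|\xi\rangle<\infty$. Up to the normalization of $\xi$,

$$
\langle\Psi|H+\epsilon|\Psi\rangle=\langle\Phi|H_0+\epsilon|\Phi\rangle+\langle\xi|T(\epsilon)-1|\xi\rangle .
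\tag{7}
$$

We show below that $T\ge\gamma\Omega$ with $\gamma>0$. By the standard argument [11,12], the form is then closed and $H\ge-\gamma^{-2}$. Equation (7) also gives a counting rule: the number of states below $-\epsilon$ is the largest dimension of a subspace on which $T(\epsilon)-1$ is negative.

In model A, $S_j=(3\Sigma_j-1)/2$ on the range of $\mathcal P$, where $\Sigma_j$ symmetrizes the internal states of the pair and spectator $j$. Its eigenvalues are $1$ and $-1/2$. In model B, $S|d_\alpha\rangle|\beta,\nu\rangle=\lambda_\nu|d_\beta\rangle|\alpha,\nu\rangle$, and the eigenvalues are $\pm\lambda_\nu$.

For $n=4$, both models have an internal state $e$ that is odd under exchange of the two spectators and obeys

$$
S_1e=S_2e=-\lambda e .
\tag{8}
$$

In model B, $e$ is the antisymmetrization of $|d_\alpha\rangle|\beta,1\rangle|\gamma,1\rangle$ over $\alpha,\beta,\gamma$. In model A, $e=\mathcal P|\mathcal A\rangle|1\rangle$, where $|\mathcal A\rangle$ is the antisymmetric internal state of the three fermions. It satisfies $\Sigma_je=0$. It is nonzero because no state is antisymmetric in four three-valued indices.

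Each $X_j$ acts at fixed momenta of the other spectators. Let $\mathbf K'$ be the sum of these momenta and $Q^2$ the sum of their squares, and put

$$
\mathbf p=\sqrt{1+b}\,\mathbf k_j+\mathbf p_0,\qquad \mathbf p_0=\frac{b\mathbf K'}{\sqrt{1+b}},\qquad W=\epsilon+Q^2+cK'^2 .
$$

Then $\Omega=\sqrt{W+p^2}$, and $X_j$ has the positive kernel

$$
X(\mathbf p,\mathbf p')=\frac{(2\pi^2\sqrt\delta)^{-1}}{p^2+p'^2+2b\,\mathbf p\cdot\mathbf p'+\delta W}\le\frac{C}{\Omega^2+\Omega'^2}.
\tag{9}
$$

We write $X=X_e-X_o$, where $X_e$ acts on even and $X_o$ on odd functions of $\mathbf p$. Both are nonnegative operators. To see this, insert $1/x=\int_0^\infty e^{-\tau x}d\tau$ in Eq. (9) and expand $e^{-2b\tau\,\mathbf p\cdot\mathbf p'}$ in powers of $\mathbf p\cdot\mathbf p'$.

We repeatedly use the Schur test: a symmetric kernel $Y$ satisfies $\pm Y\le(|Y|h)/h$ for any function $h>0$, where $|Y|$ is the absolute value of the kernel.

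We begin with $n=3$ and scale $W$ to 1. The elementary integral

$$
\int\frac{X(\mathbf p,\mathbf p')}{p'^2}\,d^3p'=\frac{1}{b\sqrt\delta\,p}\arctan\frac{bp}{\sqrt\delta\,\Omega}
$$

and the Schur test give

$$
\pm X\le m_0\,p\le m_0\Omega,\qquad m_0=\frac{\arcsin b}{b\sqrt\delta}.
\tag{10}
$$

We define $1/\lambda_c$ as the norm of $B=(\Omega-1)^{-1/2}X(\Omega-1)^{-1/2}$. Since the kernel is positive, this norm is the top of the spectrum of $B$. For general $W$, scaling gives

$$
\pm\lambda_cX\le\Omega-\sqrt W .
\tag{11}
$$

To bound $\lambda_c$, take $\xi=1/(p^2\Omega)$ and substitute $p=\sinh x$. Then $\langle\xi|\Omega-1|\xi\rangle=2\pi(\pi-2)$. By Jensen's inequality, dropping $\mathbf p\cdot\mathbf p'$ lowers the angular average of Eq. (9). Therefore

$$
\langle\xi|X|\xi\rangle\ge\frac8{\sqrt\delta}\int_0^\infty\!\!\int_0^\infty\frac{dx\,dx'}{\cosh(x+x')\cosh(x-x')-b^2}
=\frac1{\sqrt\delta}\sum_{l\ge0}b^{2l}\Big(\int_{-\infty}^\infty\frac{dt}{\cosh^{l+1}t}\Big)^2 .
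$$

The first three terms yield

$$
\frac1{\lambda_c}\ge\frac{\pi^2+4b^2+\pi^2b^4/4}{2\pi(\pi-2)\sqrt\delta}\ge\frac65\,m_0 .
\tag{12}
$$

The last step uses $\arcsin b\le b+(\pi/2-1)b^3$.

Next we construct the threshold solution. Equation (9) implies

$$
\int\frac{X(\mathbf p,\mathbf p')^2}{\Omega'-1}\,d^3p'\le\frac C{\Omega^2}.
\tag{13}
$$

The difference $(\Omega-1)^{-1/2}-\Omega^{-1/2}$ is $O(p^{-1})$ at small $p$ and $O(p^{-3/2})$ at large $p$. Hence $B-\Omega^{-1/2}X\Omega^{-1/2}$ is a Hilbert–Schmidt operator. It follows that $B$ is bounded and has no essential spectrum above $m_0$. By Eq. (12), $1/\lambda_c$ is an isolated eigenvalue. The Perron–Frobenius theorem makes its eigenfunction unique, positive and therefore radial. We obtain a solution $\xi_c$ of

$$
F\equiv(\Omega-1)\xi_c=\lambda_cX\xi_c,\qquad \int\frac{F^2}{\Omega-1}\,d^3p<\infty .
\tag{14}
$$

By Eq. (13) and the Cauchy–Schwarz inequality, $F$ is continuous and $0<F\le C/\Omega$. We normalize $F(0)=1$. The behavior $\xi_c\simeq2/p^2$ at small $p$ is that of an $s$-wave atom-dimer resonance.

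The angular average of Eq. (9) increases strictly with $b$, and a small change of $b$ changes the kernel by a uniformly small relative amount. Thus $\lambda_c$ is continuous and strictly decreasing. At $b=0$, the function $h=(\Omega+1)/(p^2\Omega)$ satisfies

$$
(\Omega-1)h=\frac1\Omega,\qquad Xh=\frac1\Omega\Big(1+\frac{2\,\mathrm{arsinh}\,p}{\pi p}\Big),
$$

so $1/\lambda_c\le1+2/\pi<2$. At $\kappa=3/2$, where $b=3/5$, Eq. (12) gives $1/\lambda_c>2.02$. This proves that $\kappa_*$ exists and lies below $3/2$ [13].

Equation (11) controls all channels with $|S|\le\lambda_c$. The only other channel is $S=1$ in model A, where $b<3/5$ and the attractive part is $-X_o$. With $U=p^2+p'^2+\delta$,

$$
X_o(\mathbf p,\mathbf p')=\frac{1}{2\pi^2\sqrt\delta}\,\frac{2b\,\mathbf p\cdot\mathbf p'}{U^2-4b^2(\mathbf p\cdot\mathbf p')^2}.
$$

The last denominator is at least $\delta U^2$. The Schur test with $h=1/p^2$ then gives

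$$
X_o\le\frac{g\,p^3}{p^2+\delta}\le\frac23(\Omega-1),\qquad g=\frac{b}{\pi\delta^{3/2}}<0.3731 .
\tag{15}
$$

Here we used $p(\Omega+1)\le p^2+p+\tfrac12\le\tfrac{13}8(p^2+\delta)$. For $n=3$ and $\lambda\le\lambda_c$, Eqs. (11) and (15) give $T(\epsilon)\ge\sqrt\epsilon$ in every channel. No trimer lies below the dimer.

We now turn to the four-body system at $\lambda=\lambda_c$ and $\epsilon=1+z$. For $\xi=\psi(\mathbf k_1,\mathbf k_2)\,e$ with symmetric $\psi$, Eq. (8) reduces $T-1$ to

$$
A=D-\lambda_c(X_1+X_2),\qquad D=\Omega-1 .
$$

Put $\mathbf q_j=\sqrt{1+c}\,\mathbf k_j$. The operator $X_1$ acts on $\mathbf p_1=(\mathbf q_1+c\mathbf q_2)/\sqrt{1-c^2}$ with $W=1+z+q_2^2$, and the same holds with $1\leftrightarrow2$. We use the measure $d^3p_1d^3q_2=(1-c^2)^{-3/2}d^3q_1d^3q_2$ and note that

$$
\Omega^2=1+z+\frac{q_1^2+q_2^2+2c\,\mathbf q_1\cdot\mathbf q_2}{1-c^2}.
\tag{16}
$$

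Let $\rho$ be small, and let $\chi(q)$ be a real, square-integrable radial function supported in $\sqrt z/\rho\le q\le\rho$. Our trial state is $\psi=\psi_1+\psi_2$, with

$$
\psi_1=\frac{F(p_1)\chi(q_2)}D,\qquad \psi_2=\frac{F(p_2)\chi(q_1)}D .
\tag{17}
$$

It has $0^+$ symmetry and, by Eq. (14), finite $\langle\psi|\Omega|\psi\rangle$. The bound on $F$ gives $|\psi_1|\le C|\chi(q_2)|/(q_1^2+q_2^2)$. With $A_1=D-\lambda_cX_1$, exchange symmetry yields the identity

$$
\tfrac12\langle\psi|A|\psi\rangle=\langle\psi_1|A_1|\psi_1\rangle-\langle\psi_1|D|\psi_2\rangle+2\langle\psi_2|A_1|\psi_1\rangle-\lambda_c\langle\psi_1|X_2|\psi_1\rangle .
\tag{18}
$$

We compare each term with $I=\int q\chi^2d^3q$. In what follows, $o(1)$ tends to zero with $\rho$, uniformly in $z$ and $\chi$.

For the first term, fix $\mathbf q_2$ and set $y^2=z+q_2^2$. Let $\Omega_y$ and $X^{(y)}$ belong to $W=1+y^2$, and define $f_y=F/(\Omega_y-1)$. Then

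$$
\Delta\equiv\xi_c-f_y=\frac{F\,(\Omega_0+1)(\Omega_y+1)}{\Omega_0+\Omega_y}\;\frac{y^2}{p^2(p^2+y^2)} .
\tag{19}
$$

The first factor is bounded and tends to 2 as $p,y\to0$. The second has integral $2\pi^2y$. Hence $\int\Delta\,d^3p\le Cy$, and dominated convergence in $\mathbf p/y$ gives $\langle F|\Delta\rangle=4\pi^2y[1+o(1)]$. Equation (14) implies

$$
A_1f_y=\lambda_cX^{(0)}\Delta+\lambda_c\big(X^{(0)}-X^{(y)}\big)f_y .
\tag{20}
$$

The kernel $X^{(0)}$ is bounded. The kernel $X^{(0)}-X^{(y)}$ lies between $0$ and $Cy^2/(\Omega_0^2\Omega_0'^2)$, and $f_y\le C/p^2$. Therefore

$$
0\le A_1f_y\le Cy,\qquad \langle f_y|A_1|f_y\rangle=\langle F|\Delta\rangle+O(y^2).
\tag{21}
$$

The second relation uses $f_y=\xi_c-\Delta$ and $\lambda_cX^{(0)}\xi_c=F$. Since $y=q_2[1+o(1)]$, the first term of Eq. (18) equals $4\pi^2I[1+o(1)]$.

In the second term both $q_1$ and $q_2$ are small. Thus $F(p_1)F(p_2)=1+o(1)$ and $D=\tfrac12(\Omega^2-1)[1+o(1)]$, and $z$ is negligible in Eq. (16). Let $\tilde X$ be the kernel (9) with $b$ replaced by $c$ and $W=0$. Equation (10) gives $\pm\tilde X\le Cq$, and so

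$$
\langle\psi_1|D|\psi_2\rangle=4\pi^2\langle\chi|\tilde X|\chi\rangle+o(1)I .
$$

By Eq. (21), the third term is bounded in magnitude by

$$
C\rho\iint\frac{|\chi(q)\chi(q')|}{q^2+q'^2}\,d^3q\,d^3q'\le C\rho I .
$$

For the fourth term we use that the kernel of $X_2$ is bounded and that

$$
\int\frac{d^3q_1}{(q_1^2+q^2)(q_1^2+q'^2)}=\frac{2\pi^2}{q+q'}\le\frac{2\pi^2\rho}{q^2+q'^2}.
$$

This term is also at most $C\rho I$ in magnitude. Altogether,

$$
\langle\psi|A|\psi\rangle\le8\pi^2\big[(1+\eta)I-\langle\chi|\tilde X|\chi\rangle\big],
\tag{22}
$$

where $\eta\to0$ as $\rho\to0$.

The right-hand side is scale invariant. Set $\chi=q^{-2}f(t)$ with $t=\ln q$. Then $I=4\pi\int f^2dt$. Likewise, $\langle\chi|\tilde X|\chi\rangle$ is $4\pi$ times the quadratic form of convolution with $\mathrm{artanh}(c/\cosh t)/(\pi c\sqrt{1-c^2})$. The Fourier transform of this kernel is

$$
\mathcal M(s)=\frac{\sinh(s\phi)}{s\sin\phi\cos\phi\,\cosh(\pi s/2)} .
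\tag{23}
$$

It decreases strictly with $|s|$, from $\phi/(\sin\phi\cos\phi)>1$ to zero, and it equals 1 at $s_0$.

The function $f$ is arbitrary on an interval of length $\ell=\ln(\rho^2/\sqrt z)$. By the Kac–Murdock–Szegő theorem [14], the convolution restricted to this interval has

$$
\frac{\ell}{2\pi}\,\big|\{s:\mathcal M(s)>1+\eta\}\big|+o(\ell)
$$

eigenvalues above $1+\eta$ as $\ell\to\infty$. By Eq. (22), $A$ is negative on a subspace of the same dimension. Letting first $z\to0$ and then $\rho\to0$ gives Eq. (3). This has the form of the counting law for Efimov trimers [15], with the dimer as one of the three constituents.

For statement (iv), choose $z>0$ and a $J$-dimensional space of amplitudes on which $T-1$ is negative. At fixed $\psi(\mathbf k_1,\mathbf k_2)$, the matrix elements of $T$ are continuous in $\kappa$ and $\lambda$. The form therefore stays negative on this space when either parameter is lowered slightly.

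It remains to show that these states are universal, which requires that the Hamiltonian does not collapse, and that they are true bound states. We treat the first point for arbitrary $n$. Following Moser and Seiringer [12], we divide $\Omega$ among the spectators,

$$
\Omega=\sum_jw_j,\qquad w_j=\frac{\Omega\,k_j^2}{\sum_ik_i^2}.
$$

Since $Q^2\le W$, scaling $W$ to 1 gives

$$
\frac1{w_j}\le V_{\mathbf p_0}(\mathbf p)\equiv\frac1\Omega\Big(1+\frac{1+b}{|\mathbf p-\mathbf p_0|^2}\Big).
\tag{24}
$$

The kernel (9) is a positive superposition of the Gaussians $\exp\{-\tau[b|\mathbf p+\mathbf p'|^2+(1-b)(p^2+p'^2)]\}$. The Brascamp–Lieb–Luttinger inequality [16] states that the integral of a product of nonnegative functions of linear combinations of $\mathbf p$ and $\mathbf p'$ does not decrease when each factor is replaced by its symmetric decreasing rearrangement. Hence the norm of $V_{\mathbf p_0}^{1/2}XV_{\mathbf p_0}^{1/2}$ is at most the norm of $V_0^{1/2}XV_0^{1/2}$ on radial functions, where $X=X_e\ge0$.

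We need one elementary rule. If $Y\ge0$ obeys $Y\le a_1/V_1$ and $Y\le a_2/V_2$ for positive functions $V_1$ and $V_2$, then

$$
Y\le\frac{a_1+a_2}{V_1+V_2}.
\tag{25}
$$

To see this, split $\xi$ into the parts $V_i\xi/(V_1+V_2)$, apply the triangle inequality to $\langle\xi|Y|\xi\rangle^{1/2}$, and use the Cauchy–Schwarz inequality.

Because $1/(\Omega-1)=(p^2+1+\Omega)/(p^2\Omega)$ and $\Omega\ge1$,

$$
V_0\le\frac{1+b}{2(\Omega-1)}+\frac{1-b}{2\Omega}.
$$

Equations (10)–(12) and (25) now give

$$
\pm\lambda_cX_j\le\Big(\frac{1+b}2+\frac56\cdot\frac{1-b}2\Big)w_j=\Big(1-\frac{1-b}{12}\Big)w_j .
\tag{26}
$$

For the channel $S=1$ of model A, we apply Eq. (25) to $X_o$ and the two terms of Eq. (24). The first term contributes at most $g$, by Eq. (15). For the second, we bound the norm by the trace and use $X_o(\mathbf p,\mathbf p)\le g/(4\pi\Omega^2)$. The result is at most

$$
\frac{(1+b)g}{4\pi}\int\frac{d^3p}{\Omega^3|\mathbf p-\mathbf p_0|^2}\le(1+b)g,
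$$

since the integral is largest at $\mathbf p_0=0$. Thus $X_o\le(2+b)g\,w_j\le0.98\,w_j$.

Summing over $j$ gives $T\ge\gamma\Omega$ for all $n$, with $\gamma=\min\{0.02,(1-b)/12\}$. This proves (i). All energies are therefore pure numbers times $\hbar^2/(2\mu a_s^2)$ [17].

Finally, we prove discreteness for $n=4$ by showing that only finitely many states lie below $-\epsilon$ for each fixed $\epsilon>1$. Let $Y_j\ge0$ be the negative part of $S_jX_j$. We average the bounds $\pm\lambda_cX\le\Omega-\sqrt\epsilon$ and $\pm\lambda_cX\le5\Omega/6$ with weights $\epsilon^{-1/2}$ and $1-\epsilon^{-1/2}$. Together with Eq. (15), this gives

$$
0\le B_j\equiv D^{-1/2}Y_jD^{-1/2}\le\beta,\qquad \beta=1-\frac{1-\epsilon^{-1/2}}6<1 .
$$

Choose a function $\vartheta$ of $\ln\Omega$ that vanishes for $\Omega\le2/\gamma$, equals $\pi/2$ for large $\Omega$, and has slope at most $\sigma$ in magnitude. With $u=\cos\vartheta$ and $v=\sin\vartheta$,

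$$
T-1=u(T-1)u+v(T-1)v+R .
\tag{27}
$$

The kernels in $R$ are those of $S_jX_j$ multiplied by $1-\cos(\vartheta-\vartheta')\le\sigma|\ln(\Omega/\Omega')|$. Equation (9) and the Schur test with $h=\Omega^{-2}$ give $R\ge-C\sigma\Omega$. The second term of Eq. (27) is at least $\gamma\Omega v^2/2$.

In the first term we may restrict $B_1$ and $B_2$ to the bounded support of $u$. Their product then has a bounded kernel on a bounded set and is compact. Two operators between $0$ and $\beta$ whose product is compact have a sum with no essential spectrum above $\beta$. The first term is therefore at least $(1-\beta)Du^2/2$ on a subspace of finite codimension.

Since $D\ge(1-\epsilon^{-1/2})\Omega$, a sufficiently small $\sigma$ makes $T-1$ positive on that subspace. This completes the proof of (ii) and shows that the states in (iii) and (iv) are normalizable.

In summary, a heavy-light mixture with a single positive scattering length can support infinitely many tetramers without any three- or four-body parameter. A suitable resonant spin state achieves this at every mass ratio. In the SU(3)-symmetric extension of the system of Ref. [3], universal tetramers exist below $\kappa=3/2$, compared with $8.862$ in its polarized sector. They also appear before the first trimer, which reverses the order found in Refs. [2–4]. The antisymmetry is carried by the internal states, so the fermions bind in $s$ waves, while the reduced exchange coefficient prevents collapse.

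The results concern the zero-range theory with degenerate internal states. We have not determined the widths of the intervals in (iv), nor proved an upper bound matching Eq. (3). If the levels follow the geometric law suggested by Eq. (22), consecutive binding energies differ by $e^{2\pi/s_0}>10^6$, so the lowest state is the natural experimental target. Its energy and its finite-range corrections remain to be calculated.

---

[1] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[2] O. I. Kartavtsev and A. V. Malykh, J. Phys. B **40**, 1429 (2007).

[3] D. Blume, Phys. Rev. Lett. **109**, 230404 (2012); arXiv:1208.2907.

[4] B. Bazak and D. S. Petrov, Phys. Rev. Lett. **118**, 083002 (2017); arXiv:1612.09341.

[5] Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. **105**, 223201 (2010).

[6] A. Bulgac and V. Efimov, Sov. J. Nucl. Phys. **22**, 153 (1976).

[7] E. Braaten and M. Kusunoki, Phys. Rev. D **69**, 074005 (2004).

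[8] D. L. Canham, H.-W. Hammer, and R. P. Springer, Phys. Rev. D **80**, 014009 (2009); arXiv:0906.1263.

[9] A. Deltuva, *Universal bosonic tetramers of dimer-atom-atom structure*, arXiv:1203.6291.

[10] C. H. Schmickler, H.-W. Hammer, and E. Hiyama, *Tetramer bound states in heteronuclear systems*, arXiv:1703.01147.

[11] M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, and A. Teta, Rev. Math. Phys. **24**, 1250017 (2012); arXiv:1201.5740.

[12] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); arXiv:1609.08342.

[13] The three-body equation with $\lambda=1/2$ is the one solved numerically in Ref. [8]. The particle-dimer scattering lengths found there, $-9.7a_s$ and $-16.6a_s$ at mass ratios $0.93$ and $1.08$, indicate that $\kappa_*>1.08$. This lower bound is not used here.

[14] M. Kac, W. L. Murdock, and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

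[15] A. V. Sobolev, Commun. Math. Phys. **156**, 101 (1993).

[16] H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).

[17] As in Refs. [2–4], universality refers to the zero-range theory without an additional, accidental short-range few-body resonance. This is the theory defined by Eq. (7).
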